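\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{An asymptotic formula for the Morse index of a Stokes wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-singular Stokes wave is a critical point of a functional, and so it has a
Morse index. The index is known to become large when the wave approaches
stagnation, but the available lower and upper bounds are exponentially far apart.
We show that the index equals an explicit constant times the total variation of the
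logarithm of the fluid speed along the surface, up to an error controlled by the
Froude number alone. No symmetry or monotonicity of the profile is assumed.
Two-sided estimates of optimal order follow.
\end{abstract}

\section{Introduction}

Stokes waves are the steady periodic gravity waves on a two dimensional
irrotational flow of infinite depth. In dimensionless variables, one looks for a
curve $\mathcal{S}$ in the $(X,Y)$-plane and a function $\Psi$ harmonic below it,
both $2\pi$-periodic in $X$, such that $\nabla\Psi\to(0,1)$ as $Y\to-\infty$ and
\begin{equation}\label{problem}
\Psi=0,\qquad |\nabla\Psi|^2=1-2\mu Y\quad\text{on }\mathcal{S}.
\end{equation}
The Froude number is $\mu^{-1/2}$. A wave is non-singular if $1-2\mu Y>0$ on
$\mathcal{S}$. Such waves correspond to the critical points $v\in W^{1,3}_{2\pi}$ of
\begin{equation}\label{functional}
\mathcal{J}_\mu(v):=\int_{-\pi}^{\pi}\Big(v\,\cC v'-\mu v^2(1+\cC v')\Big)dt
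\end{equation}
(see \cite{BDT1,ST}). Here $\cC$ is the periodic Hilbert transform,
$\cC e^{int}=-i\sgn(n)e^{int}$, and $v$ is the height of the surface in a conformal
parametrisation. For a quadratic form $\mathbf{q}$, let $N_-(\mathbf{q})$ be the
supremum of the dimensions of the subspaces on which $\mathbf{q}$ is negative definite.
The Morse index of $v$ is $\cM(v):=N_-(\mathcal{J}_\mu''(v))$. Closeness to
stagnation is measured by
$$
\nu_0(v):=\frac{1}{\min(1-2\mu v)}\ge1,\qquad \nu(v):=2\mu\,\nu_0(v).
$$

It goes back to Plotnikov \cite{Pl} that $\cM(v)\to\infty$ as $\nu(v)\to\infty$
(see also \cite{BDT2,ST}, and \cite{DMP} for a recent account of the related
bifurcations). Shargorodsky \cite[Theorem 1.1]{Sh} proved that
\begin{equation}\label{old}
c\,\ln^{1/3}(1+\nu(v))\le\cM(v)\le1+C\,\nu(v)\ln(2+\nu_0(v)),
\end{equation}
and we are not aware of any later improvement. Our main result determines $\cM(v)$
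up to an error that does not depend on the distance to stagnation. We write
$\Var f$ for the total variation of a periodic function $f$ over a period.

\begin{theorem}\label{Main}
Let $\kappa=0.714\ldots$ be the positive root of
$\kappa\tanh(\pi\kappa/2)=1/\sqrt3$. There are absolute constants
$M_0,\dots,M_3>0$ such that, for all $\mu>0$ and all critical points
$v\in W^{1,3}_{2\pi}$ of \eqref{functional},
\begin{equation}\label{formula}
\left|\cM(v)-\frac{3\kappa}{4\pi}\Var\ln(1-2\mu v)\right|\le M_0(1+\mu)
\end{equation}
and
\begin{equation}\label{twosided}
M_1\big(\mu+\ln\nu_0(v)\big)\le\cM(v)\le1+M_2\,\mu\ln(1+\nu_0(v)).
\end{equation}
If $v$ has exactly one local maximum and one local minimum per period $2\pi$, then
\begin{equation}\label{onecrest}
\left|\cM(v)-\frac{3\kappa}{2\pi}\ln\nu(v)\right|\le M_3 .
\end{equation}
\end{theorem}

Since $\ln(1+\nu)\le2\mu+\ln\nu_0$, the lower estimate in \eqref{twosided} replaces
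the exponent $1/3$ in \eqref{old} by $1$. The upper estimate removes a factor
$\nu_0(v)$. Both estimates, and the remainder in \eqref{formula}, are of optimal
order (see Remark \ref{sharp}).

In Section \ref{S1.1} we obtain Theorem \ref{Main} from a result on Bernoulli
free-boundary problems with a power nonlinearity. We also prove there the
logarithmic lower bound for the whole class of Bernoulli problems treated in
\cite{Sh}.

By Plotnikov's transformation, $\cM(v)=N_-(\mathbf{q}_V)$, where
\begin{equation}\label{form}
\mathbf{q}_V[u]:=\int_{-\pi}^{\pi}\big(u\,\cC u'-Vu^2\big)dt,\qquad
u\in H^{1/2}_{2\pi},
\end{equation}
and $V>0$ is given by \eqref{Plot} below. The bounds \eqref{old} come from
estimating $N_-(\mathbf{q}_V)$ by norms of $V$. We use instead the following
pointwise information.

\begin{theorem}\label{Potential}
There are absolute constants $K,C,\gamma>0$ with the following property. Let $\mu>0$,
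let $v\in W^{1,3}_{2\pi}$ be a critical point of \eqref{functional}, let $t_0\in\R$
and put $\varepsilon:=(1-2\mu v(t_0))^{3/2}$. Then
$$
\left|\,|t|V(t_0+t)-\frac1{\sqrt3}\right|\le
C\left(\Big(\frac{\varepsilon}{\mu|t|}\Big)^\gamma+(\mu|t|)^\gamma\right)
\quad\text{for }\ K\varepsilon\le\mu|t|\le\frac1K .
$$
\end{theorem}

The number $\kappa$ is not new. The formal matched asymptotics of Longuet-Higgins and
Fox \cite{LF1,LF2} predict that the speed of an almost highest wave oscillates like
$\nu^{-3/2}\cos(\frac{3\kappa}2\ln\nu+\mathrm{const})$, which suggests the
coefficient in \eqref{onecrest}. The Coulomb type singularity of $V$ at the crest of
the extreme wave is the mechanism behind the unboundedness of the index in
\cite{Pl,BDT2}. Kozlov and Lokharu \cite{KL} found the asymptotics of the infinitely
many negative eigenvalues associated with an extreme wave itself.

To count eigenvalues for non-singular waves, we need to know that every sharp crest
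is close to the $120^\circ$ corner on all intermediate scales, with a summable error.
For this we use the monotonicity formula and the blow-up argument of
V\u{a}rv\u{a}ruc\u{a} and Weiss \cite{VW} (see also \cite{We,DYZ}), who studied
stagnation points of a fixed singular solution. Here the argument has to be uniform
over all non-singular waves. Flat blow-up limits are excluded by evaluating the
monotone quantity at a large radius, which replaces the frequency formula of \cite{VW}.

\section{Notation and auxiliary results}\label{Aux}

A Bernoulli problem is obtained by writing $\lambda(Y)$ in place of $1-2\mu Y$ in
\eqref{problem}. As in \cite[Section 5]{Sh}, the function $\lambda$ is continuous on
$\R$, and is non-zero and real analytic on an open set of full measure. On this set,
\begin{equation}\label{hyp}
\ln|\lambda|\text{ is concave},\quad\lambda'\le0,\quad
\frac{m_1}{|\lambda|^{1/\varrho}}\le\frac{|\lambda'|}{|\lambda|}\le
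\frac{m_2}{|\lambda|^{1/\varrho}},
\end{equation}
where $\varrho,m_1,m_2>0$. Put
$$
p:=\frac{\varrho+2}{\varrho},\qquad\alpha:=\frac{\varrho+2}{2},\qquad
\text{so that }\ \frac1p+\frac1\alpha=1 .
$$
The functional is now $\int_{-\pi}^\pi(\Lambda(v)(1+\cC v')-v)\,dt$ with
$\Lambda'=\lambda$. Critical points are always taken in $W^{1,p}_{2\pi}$, and
$$
\nu(v):=\max\frac{|\lambda'(v)|}{\lambda(v)},\qquad
\nu_0(v):=\max\frac1{\lambda(v)}.
$$

We use the following results from \cite{ST} (they are collected in
\cite[Section 5]{Sh}). Every critical point $v$ is real analytic and satisfies
\begin{equation}\label{Bern}
\lambda(v)>0,\qquad1+\cC v'>0,\qquad\lambda(v)\big(v'^2+(1+\cC v')^2\big)=1 .
\end{equation}
Its Morse index is $\cM(v)=N_-(\mathbf{q}_V)$, where
\begin{equation}\label{Plot}
2V=\cC\left(\frac{\lambda'(v)}{\lambda(v)}\,v'\right)
-\frac{\lambda'(v)}{\lambda(v)}(1+\cC v')>0 .
\end{equation}
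We also use the lower estimate in \cite[Theorem 1.2]{Sh}, which is derived there from
\cite{GNY}: with an absolute constant $C_1>0$,
\begin{equation}\label{GNY}
N_-(\mathbf{q}_V)\ge C_1\|V\|_1\quad\text{for all }V\in L^1_{2\pi},\ V\ge0 .
\end{equation}
Here $\|\cdot\|_1$ is the $L^1$ norm over a period. Note that $\cM(v)\ge1$, because
$\mathbf{q}_V[1]<0$.

Let $\Pi:=\{\zeta=t+is:\ s>0\}$. The function $W:=1+\cC v'-iv'$ extends to a periodic
holomorphic function in $\Pi$, with $\re W>0$ and $W\to1$ as $s\to\infty$. Write
$\log W=a+i\theta$. Then $|\theta|<\pi/2$, and on $\R$ the functions $a$ and
$\theta=\cC a$ have mean zero. By \eqref{Bern} and \eqref{Plot},
\begin{equation}\label{gen}
\lambda(v)=e^{-2a},\quad v'=-e^a\sin\theta,\quad V=g\cos\theta-\theta',\quad
\text{where }\ g:=\frac{|\lambda'(v)|}{2\lambda(v)^{3/2}} .
\end{equation}
In particular, $\min\lambda(v)\le1\le\max\lambda(v)$.

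Everywhere except in Theorem \ref{General} and its proof, we take
\begin{equation}\label{power}
\lambda(Y)=|1-2\mu Y/\varrho|^{\varrho}\,\sgn(1-2\mu Y/\varrho),\qquad\mu>0 .
\end{equation}
This function satisfies \eqref{hyp} with $m_1=m_2=2\mu$. Stokes waves correspond to
$\varrho=1$, $p=3$, $\alpha=3/2$. By a \emph{wave} we mean a critical point for
\eqref{power} with some $\mu>0$. The number $\varrho$ is fixed. Unless stated
otherwise, all constants, including $c$, $C$ and those implied by $O(\cdot)$, depend
on $\varrho$ only.

We scale $\mu$ out by replacing $W(\zeta)$ with $W(\zeta/\mu)$ and $V(t)$ with
$\mu^{-1}V(t/\mu)$, keeping the same letters. The period becomes $T:=2\pi\mu$, while
$N_-(\mathbf{q}_V)$ and $\|V\|_1$ do not change. Let $Z=x+iy$ be a primitive of $W$ with
$y(t)=\varrho/2-\mu v(t/\mu)>0$ on $\R$. Thus $y$ is the depth below the stagnation
level, and $y-s$ is the Poisson integral of $y|_\R$. Put
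$$
Q(y):=(2y/\varrho)^\varrho,\qquad
\ell(t):=(2y(t)/\varrho)^\alpha=\lambda(v(t/\mu))^{p/2}.
$$
By \eqref{gen} and the Cauchy--Riemann equations, we have on $\R$
\begin{equation}\label{basic}
\begin{gathered}
Q(y)|W|^2=1,\qquad\ell=e^{-pa},\qquad\ell'=p\sin\theta,\\
\theta_s=-\frac{\sin\theta}{\ell},\qquad V=\frac{\cos\theta}{\ell}-\theta'>0 .
\end{gathered}
\end{equation}
These relations are preserved by the reflection $Z\mapsto-\overline{Z(-\bar\zeta)}$
and by the rescaling
\begin{equation}\label{scaling}
Z\mapsto r^{-1/\alpha}\big(Z(t_0+r\zeta)-x(t_0)\big),\quad
W\mapsto r^{1/p}W(t_0+r\zeta),\quad\ell\mapsto r^{-1}\ell(t_0+rt).
\end{equation}

Since $\re W>0$ and $Z-\zeta$ is bounded, $Z$ maps $\Pi$ conformally onto
$\Omega=\{y>h(x)\}$, where $h>0$ is real analytic. Along the boundary,
\begin{equation}\label{graph}
h'=\tan\theta,\qquad h''=\frac{\theta'}{|W|\cos^3\theta},\qquad
dt=\sqrt{Q(h)(1+h'^2)}\,dx .
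\end{equation}
Define $\psi(Z(\zeta)):=s$, and put $\psi:=0$ outside $\Omega$. Then $\psi$ is positive
and harmonic in $\Omega$, with $\psi_y+i\psi_x=1/W$. On $\partial\Omega$ we have
$|\nabla\psi|^2=Q(y)$.

Part (i) of the next lemma is the classical pressure inequality (see \cite{Sp,ST}).
For symmetric Stokes waves that are monotone between crest and trough, a much more
precise form of (iv) is due to Amick \cite{Am}.

\begin{lemma}\label{apriori}
Every wave has the following properties.
\begin{itemize}
\item[\rm(i)] $Q(y)|W|^2\ge1$ in $\Pi$, i.e. $|\nabla\psi|^2\le Q(y)$ in $\Omega$.
\item[\rm(ii)] $|(\log W)^{(k)}(t+is)|\le C(\ell(t)+s)^{-k}$ for $s\ge0$, $k=1,2$.
Hence $V\le C/\ell$.
\item[\rm(iii)] $\ell\le C$ on $\R$. Hence $0<y-s\le C$ and $|W-1|\le C/s$ in $\Pi$.
\item[\rm(iv)] $\cos\theta\ge c$ on $\R$. Hence $|h'|\le C$ and $|h''|\le C/h$.
\end{itemize}
\end{lemma}

\begin{proof}
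(i) The function $\ln Q(y)+2a$ is periodic and superharmonic, vanishes on $\R$, and
tends to $+\infty$ as $s\to\infty$. So it is non-negative.

(ii) By \eqref{scaling}, we may assume that $t=0$ and $\ell(0)=1$. For $s\ge1/(4p)$,
apply interior estimates to the bounded harmonic function $\theta$. On the interval
$|t|\le1/(2p)$ we have $1/2\le\ell\le3/2$, so the Neumann data $-\sin\theta/\ell$ of
$\theta$ are bounded there. This gives a $C^{1/2}$ bound for $\theta$ on a smaller
closed half-disk. Using $\ell'=p\sin\theta$ and applying the Schauder estimates twice,
we get a $C^{2,1/2}$ bound on the half-disk of radius $1/(4p)$. Finally,
$(\log W)'=\theta_s+i\theta_t$.

(iii) Let $L:=\max\ell=\ell(t_0)$. Integrating (ii) along a vertical segment gives
$$
|W(t_0+iL)|\le C|W(t_0)|=CL^{-1/p}.
$$
On the other hand, $0<y-s\le\frac\varrho2L^{1/\alpha}$ in $\Pi$. The gradient estimate
for this harmonic function gives $|W-1|\le CL^{1/\alpha}/s$, which equals $CL^{-1/p}$
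at $s=L$. Hence $1\le CL^{-1/p}$.

(iv) Suppose the claim is false. After reflection and rescaling, we get a sequence of
waves with $\ell_n(0)=1$, $Z_n(0)=i\varrho/2$ and $\theta_n(0)\to\pi/2$. Since
$\ell_n\ge1-p|t|$, part (ii) shows that a subsequence of $(Z_n,\log W_n)$ converges
locally uniformly in $\Pi\cup(-1/p,1/p)$. Call the limit $(Z,\log W)$.

The inequality $V_n>0$ implies $(\pi/2-\theta_n)'\ge-(\pi/2-\theta_n)/\ell_n$. By
Gronwall's lemma, $\theta=\pi/2$ on $(-1/p,0]$. On this interval, therefore,
$\ell=1+pt$ and $W=i(1+pt)^{-1/p}$. By the uniqueness theorem,
$$
W=i(1+p\zeta)^{-1/p},\qquad Z=\tfrac{i\varrho}2(1+p\zeta)^{1/\alpha}\quad\text{in }\Pi .
$$
Thus $Q(|Z|)|W|^2\equiv1$. But $0<y<|Z|$ at the points of $\Pi$ close to $0$, which
contradicts (i). The bounds for $h$ follow from \eqref{graph} and (ii), since
$\ell|W|=2h/\varrho$.
\end{proof}

We say that a wave has \emph{one crest} if $v$ has exactly one local maximum and one
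local minimum per period $2\pi$.

\begin{lemma}\label{mu}
If $v\not\equiv0$, then $\mu\ge c$. If the wave has one crest, then $\mu\le C$.
\end{lemma}

\begin{proof}
Let $|D|$ be the operator that multiplies $e^{int/\mu}$ by $|n|/\mu$. By \eqref{basic},
$|D|\theta=\sin\theta/\ell$. If $v\not\equiv0$, then $v$ is not constant by
\eqref{Bern}, and so $\theta\not\equiv0$. As $\theta$ has mean zero,
$$
\frac1\mu\int_0^T\theta^2dt\le\int_0^T\theta|D|\theta\,dt\le
\frac1{\min\ell}\int_0^T\theta^2dt .
$$
Hence $1\le\max\ell\le\min\ell+p\pi\mu\le(1+p\pi)\mu$.

If the wave has one crest, then $\theta$ changes sign exactly twice per period. So
$\theta\phi\ge0$ for some function $\phi(t)=\cos((t-t_1)/\mu)-\mathrm{const}$, and
$\theta\phi\not\equiv0$. Using again that $\theta$ has mean zero, we get
$$
\frac1\mu\int_0^T\theta\phi\,dt=\int_0^T\theta|D|\phi\,dt
=\int_0^T\frac{\phi\sin\theta}{\ell}\,dt\ge\frac2{\pi\max\ell}\int_0^T\theta\phi\,dt .
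$$
It remains to apply Lemma \ref{apriori}(iii).
\end{proof}

Define $b$, $\beta$ and $\kappa>0$ by
\begin{equation}\label{kappa}
b:=p\sin\frac\pi{2p},\qquad\beta:=\frac1p\cot\frac\pi{2p},\qquad
\kappa\tanh\frac{\pi\kappa}2=\beta .
\end{equation}
Then $0<\beta<2/\pi$. For Stokes waves, $b=3/2$ and $\beta=1/\sqrt3$.

\begin{lemma}\label{count}
There is $\eta_0>0$ with the following property. Let $L>0$, let $e_\pm\in C([0,L])$,
and suppose that $e:=\max\{|e_+|,|e_-|\}\le\eta_0$. Consider the form
$$
\mathbf{s}[U]:=\int_0^L\!\!\int_{-\pi/2}^{\pi/2}|\nabla U|^2d\omega\,d\tau
-\sum_\pm\int_0^L(\beta+e_\pm(\tau))\,U^2(\tau,\pm\tfrac\pi2)\,d\tau ,
$$
either on all $H^1$ functions on the rectangle or on those that vanish for
$\tau=0,L$. In both cases,
$$
\left|N_-(\mathbf{s})-\frac{\kappa L}\pi\right|\le C\Big(1+\int_0^Le\,d\tau\Big).
$$
\end{lemma}

\begin{proof}
Consider $\mathbf{t}[f]:=\int f'^2d\omega-\beta\sum_\pm f^2(\pm\pi/2)$ in
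$L^2(-\pi/2,\pi/2)$. An eigenvalue $-\xi^2\le0$ with an even eigenfunction requires
$\xi\tanh(\pi\xi/2)=\beta$. One with an odd eigenfunction requires
$\xi\coth(\pi\xi/2)=\beta$, which is impossible because the left-hand side is at least
$2/\pi$. So the only non-positive eigenvalue is $-\kappa^2$, and it is simple. Let
$f_0$ be the normalised eigenfunction. On its orthogonal complement, $\mathbf{t}$ is
equivalent to the square of the $H^1$ norm.

Write $U=u(\tau)f_0+U_1$ with $U_1(\tau,\cdot)\perp f_0$. Then
$$
\mathbf{t}[U(\tau,\cdot)]\ge-\kappa^2u^2+c\|U_1(\tau,\cdot)\|^2_{H^1},\qquad
U^2(\tau,\pm\tfrac\pi2)\le C\big(u^2+\|U_1(\tau,\cdot)\|^2_{H^1}\big).
$$
If $\eta_0$ is small, it follows that
$$
\mathbf{s}[U]\ge\int_0^L\big(u'^2-(\kappa^2+Ce)u^2\big)d\tau,\qquad
\mathbf{s}[uf_0]\le\int_0^L\big(u'^2-(\kappa^2-Ce)u^2\big)d\tau .
$$
So it is enough to count the negative eigenvalues of $-d^2/d\tau^2-\kappa^2-q$ with
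$q=\pm Ce$. Let $u$ be a non-trivial solution of $u''+(\kappa^2+q)u=0$ with $u(0)=0$.
Its Pr\"ufer angle, defined by $\tan\chi=\kappa u/u'$ and $\chi(0)=0$, satisfies
$\chi'=\kappa+\kappa^{-1}q\sin^2\chi$. By Sturm's theorem, the number of negative
Dirichlet eigenvalues differs from $\chi(L)/\pi$ by at most $1$. The number of
negative Neumann eigenvalues exceeds it by at most $2$.
\end{proof}

\section{A Weiss type monotonicity formula and the flow near a sharp crest}\label{Weiss}

The corner flow is given by $W_*(\zeta):=(-ib\zeta)^{-1/p}$. For this flow,
$\ell=b|t|$ and $\theta=\frac\pi{2p}\sgn t$ on $\R$. Given a wave and a point
$t_0\in\R$, put
\begin{equation}\label{G}
G(\zeta):=\log W(t_0+\zeta)-\log W_*(\zeta),\qquad\zeta\in\overline\Pi\setminus\{0\}.
\end{equation}

\begin{theorem}\label{corner}
For every $\eta>0$ there is $K=K(\eta,\varrho)>1$ such that, for every wave and every
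$t_0\in\R$,
$$
|G(\zeta)|\le\eta\quad\text{whenever }\ K\ell(t_0)\le|\zeta|\le1/K .
$$
\end{theorem}

We translate $\Omega$ horizontally so that $x(t_0)=0$. Let $D_r$ be the disk of radius
$r$ centred at the origin of the $(x,y)$-plane, and let $dS$ denote arc length. Define
\begin{equation}\label{Phi}
\Phi(r):=r^{-2\alpha}\int_{D_r\cap\Omega}Q(y)\,dx\,dy
+r^{-2\alpha}\int_{\partial D_r}\psi\Big(\psi_r-\frac\alpha r\psi\Big)dS
\end{equation}
and $\Phi_\infty:=\int_{D_1\cap\{y>0\}}Q(y)\,dx\,dy$. For $\varrho=1$, the identity in
the next lemma is \cite[Theorem 3.5(ii)]{VW}.

\begin{lemma}\label{mono}
The function $\Phi$ is locally absolutely continuous, $|\Phi|\le C$, and
\begin{equation}\label{dPhi}
\Phi'(r)=2r^{-2\alpha}\int_{\partial D_r}\Big(\psi_r-\frac\alpha r\psi\Big)^2dS
\quad\text{for a.e. }r>0 .
\end{equation}
There are $R_0,c_0>0$, depending only on $\varrho$, such that
$\Phi(r)\le\Phi_\infty-c_0$ for all $r\le R_0$.
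\end{lemma}

\begin{proof}
Let $E(r):=\int_{D_r\cap\Omega}(|\nabla\psi|^2+Q)$. Since
$\int_{D_r}|\nabla\psi|^2=\int_{\partial D_r}\psi\psi_r$, we have
$$
\Phi(r)=r^{-2\alpha}E(r)-\alpha r^{-2\alpha-1}\int_{\partial D_r}\psi^2 .
$$
Let $z=(x,y)$. The field $(|\nabla\psi|^2+Q)z-2(z\cdot\nabla\psi)\nabla\psi$ has
divergence $2\alpha Q$ in $\Omega$. It is tangent to $\partial\Omega$ by the Bernoulli
condition. The divergence theorem gives, for a.e. $r$,
$$
rE'-2\alpha E=2r\int_{\partial D_r}\psi_r^2-2\alpha\int_{\partial D_r}\psi\psi_r .
$$
Together with
$$
\frac d{dr}\Big(r^{-2\alpha-1}\int_{\partial D_r}\psi^2\Big)
=2r^{-2\alpha-1}\int_{\partial D_r}\psi\Big(\psi_r-\frac\alpha r\psi\Big),
$$
this proves \eqref{dPhi}. By Lemma \ref{apriori}(i), $|\nabla\psi|\le Cy^{\alpha-1}$
and $\psi\le Cy^\alpha$ for $y>0$. Hence $|\Phi|\le C$.

By Lemma \ref{apriori}(i) and (iii), we have $\psi=y+O(1)$ and
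$\psi\nabla\psi=(0,y)+O(1)$ in the whole half-plane $y>0$. So, for $R\ge1$,
$$
\int_{\partial D_R}\psi\Big(\psi_r-\frac\alpha R\psi\Big)dS
=-(\alpha-1)\frac\pi2R^2+O(R).
$$
The first term in \eqref{Phi} never exceeds $\Phi_\infty$. Therefore
$\Phi(R_0)\le\Phi_\infty-c_0$ for suitable $R_0$ and $c_0$. The last claim now follows
from monotonicity.
\end{proof}

Let $h_*(x):=|x|\tan\frac\pi{2p}$ and $\Phi_*:=\int_{D_1\cap\{y>h_*\}}Q(y)\,dx\,dy$.
In the next two lemmas we consider an arbitrary sequence of waves, each with its own
$\mu$ and $t_0$, and a sequence $r_n>0$. We put $\tilde h_n(x):=h_n(r_nx)/r_n$.

\begin{lemma}\label{rigid}
Suppose that $r_n\le R_0$, $h_n(0)/r_n\to0$ and $\Phi_n(2r_n)-\Phi_n(r_n)\to0$. Then
$\Phi_n(r_n)\to\Phi_*$, and $\tilde h_n\to h_*$ both locally uniformly on $\R$ and in
$C^1_{\rm loc}(\R\setminus\{0\})$.
\end{lemma}

\begin{proof}
It suffices to find a subsequence with these properties. Let
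$\tilde\psi_n(z):=r_n^{-\alpha}\psi_n(r_nz)$. By Lemma \ref{apriori}(i) and (iv), we may
assume that $\tilde h_n\to h$ and $\tilde\psi_n\to\psi$ locally uniformly, and that
$\tilde h_n'\to h'$ locally uniformly on $\{h>0\}$. The limit $h\ge0$ is Lipschitz,
with $h(0)=0$. The limit $\psi\ge0$ is locally Lipschitz, is harmonic in
$\Omega:=\{y>h(x)\}$, and vanishes outside $\Omega$.

By Green's formula and the Bernoulli condition, the pair
$(\tilde\psi_n,\tilde h_n)$ satisfies
\begin{equation}\label{Green}
\int_{\R^2}\psi\,\Delta\phi\,dx\,dy=\int_\R\phi(x,h(x))\sqrt{Q(h)(1+h'^2)}\,dx,
\qquad\phi\in C_0^\infty(\R^2).
\end{equation}
As $Q(0)=0$ and the $\tilde h_n'$ are uniformly bounded, the same holds for $(\psi,h)$
by dominated convergence.

By \eqref{dPhi}, the harmonic function $r\psi_r-\alpha\psi$ vanishes in
$\Omega\cap\{1<r<2\}$. Hence it vanishes in the connected set $\Omega$, and $\psi$ is
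homogeneous of degree $\alpha$. The functions
$\tilde\psi_n(\partial_r\tilde\psi_n-\alpha\tilde\psi_n)$ are uniformly bounded on
$\partial D_1$. They tend to $0$ there, both at the points of $\Omega$ and at the
points where $\psi=0$. Thus
$$
\Phi_n(r_n)\to\int_{D_1\cap\Omega}Q(y)\,dx\,dy .
$$
If $\psi\equiv0$, then $h\equiv0$ by \eqref{Green}. The limit is then $\Phi_\infty$,
which contradicts Lemma \ref{mono}.

So $\Omega=\{\psi>0\}$, and this set is a sector. It carries a positive homogeneous
harmonic function of degree $\alpha$ that vanishes on its sides. Hence its opening is
$\pi/\alpha$, and $|\nabla\psi|$ is the same function of $r$ on both sides. By
\eqref{Green}, $|\nabla\psi|^2=Q(y)$ on both sides, so the sides have the same
inclination. This inclination is $\pi/2-\pi/(2\alpha)=\pi/(2p)$, i.e. $h=h_*$.
\end{proof}

\begin{lemma}\label{allscales}
The conclusions of Lemma \ref{rigid} hold whenever $r_n\to0$ and $h_n(0)/r_n\to0$.
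\end{lemma}

\begin{proof}
Each of the intervals $[\sqrt{h_n(0)r_n},r_n]$ and $[2r_n,\sqrt{r_n}]$ contains $k_n$
non-overlapping intervals of the form $[r,2r]$, where $k_n\to\infty$. The functions
$\Phi_n$ are monotone and uniformly bounded. So there are $r_n'$ in the first interval
and $r_n''$ in the second for which $\Phi_n(2r)-\Phi_n(r)\le C/k_n$. Lemma \ref{rigid}
applies to both sequences, and so $\Phi_n(r_n')$ and $\Phi_n(r_n'')$ both tend to
$\Phi_*$. By monotonicity, $\Phi_n(2r_n)-\Phi_n(r_n)\to0$. Thus Lemma \ref{rigid}
applies to $r_n$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corner}]
If the theorem fails, there are waves and points $t_n$, $\zeta_n$ with
$$
|\zeta_n|\to0,\qquad\ell_n(t_n)/|\zeta_n|\to0,\qquad|G_n(\zeta_n)|>\eta .
$$
Apply \eqref{scaling} with $t_0=t_n$ and $r=|\zeta_n|$. Since $W_*$ is invariant under
dilations of this type, we now have $|\zeta_n|=1$, $\ell_n(0)\to0$, and still
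$|G_n(\zeta_n)|>\eta$.

The rescaled surfaces are the graphs of $\tilde h_n$ with $r_n=r^{1/\alpha}$. They
converge to the graph of $h_*$ by Lemma \ref{allscales}. By \eqref{graph}, the maps
$x\mapsto t$ converge locally uniformly to an increasing homeomorphism of $\R$ that
fixes $0$. Their inverses then converge as well. Hence
$\theta_n(t)\to\frac\pi{2p}\sgn t$ for $t\ne0$. By \eqref{basic}, $\ell_n\to b|t|$
locally uniformly. In particular, $G_n(1)\to0$. The Poisson formula and dominated
convergence show that $\im G_n\to0$ in $\Pi$.

By Lemma \ref{apriori}(ii), the functions $G_n$ are equicontinuous on
$\overline\Pi\cap\{1/2\le|\zeta|\le2\}$. Each of their limit points is holomorphic
inside this set, real valued, and zero at $\zeta=1$. So $G_n\to0$ uniformly on this
set, which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{Potential}}\label{S1.2}

Theorem \ref{Potential} is the case $\varrho=1$ of the next result, rewritten in the
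original variables.

\begin{theorem}\label{rate}
There are $K>1$ and $\gamma>0$ such that, for every wave, every $t_0\in\R$ and all $t$
with $K\ell(t_0)\le|t|\le1/K$, each of the quantities
$$
\left|\frac{\ell(t_0+t)}{b|t|}-1\right|,\qquad
\left|\theta(t_0+t)-\frac\pi{2p}\sgn t\right|,\qquad
\big|\,|t|V(t_0+t)-\beta\big|
$$
is at most $C\big((\ell(t_0)/|t|)^\gamma+|t|^\gamma\big)$.
\end{theorem}

We regard \eqref{G} as a function $G=A+iB$ of the variable
$\tau+i\omega:=\log(-i\zeta)$ in the strip $|\omega|\le\pi/2$. The side
$\omega=\pm\pi/2$ corresponds to $t=\mp e^\tau$. On this side,
\begin{equation}\label{sides}
\ell(t_0+t)=b|t|e^{-pA},\qquad\theta(t_0+t)=\mp\frac\pi{2p}+B .
\end{equation}
The equation $\ell'=p\sin\theta$ therefore becomes
\begin{equation}\label{nonlin}
1-pA_\tau=e^{pA}(\cos B\mp p\beta\sin B)\quad\text{on }\omega=\pm\pi/2 .
\end{equation}
Its linearisation at $G=0$ is
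\begin{equation}\label{lin}
A_\tau+A=\pm\beta B\quad\text{on }\omega=\pm\pi/2 .
\end{equation}
For Stokes waves, the exponents of this linear problem are familiar from expansions at
the crest of the extreme wave (see \cite{AF}). We only need the fact that none of them
is purely imaginary.

\begin{lemma}\label{Liouville}
Let $F=A+iB$ be bounded and continuous in the closed strip and holomorphic inside it.
If \eqref{lin} holds in the sense of distributions, then $F\equiv0$.
\end{lemma}

\begin{proof}
Convolve $F$ in $\tau$ with a real Schwartz function whose Fourier transform has
compact support. This preserves the hypotheses, and it suffices to show that all such
convolutions vanish. So we may assume that $f_1:=A(\cdot,0)$ and $f_2:=B(\cdot,0)$ have
compactly supported Fourier transforms.

Let $\mathsf{C}$ and $\mathsf{S}$ be the Fourier multipliers with symbols
$\cosh(\pi\xi/2)$ and $i\sinh(\pi\xi/2)$. Analytic continuation gives
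$$
A=\mathsf{C}f_1\mp\mathsf{S}f_2,\qquad B=\pm\mathsf{S}f_1+\mathsf{C}f_2
\quad\text{on }\omega=\pm\pi/2 .
$$
Then \eqref{lin} is equivalent to
\begin{align*}
\Big((1+i\xi)\cosh\frac{\pi\xi}2-i\beta\sinh\frac{\pi\xi}2\Big)\hat f_1&=0,\\
\Big(i(1+i\xi)\sinh\frac{\pi\xi}2+\beta\cosh\frac{\pi\xi}2\Big)\hat f_2&=0 .
\end{align*}
For real $\xi$, the first factor has a positive real part. The second factor has a
non-zero imaginary part unless $\xi=0$, where it equals $\beta$. Hence $f_1=f_2=0$.
\end{proof}

\begin{lemma}\label{halving}
There are $L,\eta>0$ with the following property. Let $G$ be smooth in the rectangle
$|\tau|\le L$, $|\omega|\le\pi/2$, holomorphic inside it, and let it satisfy
\eqref{nonlin}. If $\max|G|\le\eta$, then
$$
\max_\omega|G(0,\omega)|\le\tfrac12\max|G| .
$$
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $G_n$ with $L_n\to\infty$ and
$0<\eta_n:=\max|G_n|\to0$. The functions $F_n:=G_n/\eta_n$ are bounded by $1$ and
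satisfy \eqref{lin} up to an error $O(\eta_n)$. In particular, the functions $\re F_n$
are uniformly Lipschitz on the horizontal sides.

The boundary H\"older estimate for the Dirichlet problem gives
$|\nabla F_n|\le C(\pi/2-|\omega|)^{-1/2}$ for $|\tau|\le L_n-1$. So a subsequence of
$F_n$ converges locally uniformly in the closed strip. The limit $F$ satisfies the
hypotheses of Lemma \ref{Liouville}, but $\max_\omega|F(0,\omega)|\ge1/2$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Take $L$ and $\eta$ from Lemma \ref{halving}, and then $K$ from Theorem \ref{corner}.
We have $|G|\le\eta$ for
$$
\tau_-:=\ln(K\ell(t_0))\le\tau\le\tau_+:=-\ln K .
$$
Equation \eqref{nonlin} is invariant under translations in $\tau$. Applying Lemma
\ref{halving} repeatedly, we get $|G|\le2^{-k}\eta$ for
$\tau_-+kL\le\tau\le\tau_+-kL$. With $\gamma:=(\ln2)/(2L)$, it follows that
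$$
|G|\le C\epsilon^2\ \text{ on }[\tau_-,\tau_+],\qquad\text{where }\
\epsilon(\tau):=(\ell(t_0)e^{-\tau})^\gamma+e^{\gamma\tau}\le2 .
$$
By \eqref{sides}, this proves the first two estimates.

On the horizontal sides, $\ell(t_0+t)$ is comparable to $|t|$ in this range. So
$|B_{\tau\tau}|\le C$ there, by Lemma \ref{apriori}(ii). Taylor's formula with step
$\epsilon(\tau)/2$ gives $|B_\tau|\le C\epsilon$ on these sides for
$\tau_-+1\le\tau\le\tau_+-1$. Finally, by \eqref{basic} and \eqref{sides},
$$
|t|V(t_0+t)=b^{-1}e^{pA}\cos\Big(\mp\frac\pi{2p}+B\Big)\pm B_\tau=\beta+O(\epsilon).
$$
Replacing $K$ with $3K$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{S1.1}

We prove two results on Bernoulli problems. The first contains Theorem \ref{Main}:
take $\varrho=1$, and note that $\ln\nu=\ln\nu_0+O(1)$ for Stokes waves with one crest,
by Lemma \ref{mu}.

\begin{theorem}\label{Power}
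Let $\lambda$ be given by \eqref{power} and $\kappa$ by \eqref{kappa}. Then, for all
$\mu>0$ and all critical points $v$,
\begin{gather}
\cM(v)=\frac{p\kappa}{4\pi}\Var\ln\lambda(v)+O(1+\mu),\label{P1}\\
c\big(\mu+\Var\ln\lambda(v)\big)\le\cM(v)\le1+C\mu\ln(1+\nu_0(v)),\label{P2}
\end{gather}
where $\Var\ln\lambda(v)\ge2\ln\nu_0(v)$. If the wave has one crest, then
$$
\cM(v)=\frac{p\kappa}{2\pi}\ln\nu_0(v)+O(1).
$$
All the constants depend only on $\varrho$.
\end{theorem}

\begin{proof}
\emph{Step 1. Choice of crests.} Increasing $K$ in Theorem \ref{rate}, we may assume
that, for $K\ell(t_0)\le|t|\le1/K$,
\begin{equation}\label{nice}
\frac{b|t|}2\le\ell(t_0+t)\le2b|t|,\quad t\,\ell'(t_0+t)>0,\quad
\big|\,|t|V(t_0+t)-\beta\big|\le\eta_0 .
\end{equation}
Here $\eta_0$ is the number from Lemma \ref{count}. Put
$$
r_0:=\frac1{4K},\qquad\delta:=\min\Big\{\frac{r_0}{2K},\frac{br_0}2\Big\}.
$$
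We choose points $t_1,t_2,\dots$ on the circle $\R/T\mathbb{Z}$ inductively. Let
$I_j:=(t_j-r_0,t_j+r_0)$. The point $t_j$ minimises $\ell$ on the complement of
$I_1\cup\dots\cup I_{j-1}$, and it is selected only if $\varepsilon_j:=\ell(t_j)<\delta$.

By \eqref{nice}, $\ell\ge\delta$ for $r_0\le|t-t_j|\le4r_0$. Hence $T>4r_0$ if any point
is selected, and the selected points are more than $4r_0$ apart. So the process stops
after $J\le C\mu$ steps, possibly with $J=0$. The arcs $I_j$ are disjoint, and
\begin{equation}\label{lowerell}
\ell\ge\varepsilon_j\ \text{ on }I_j,\qquad\ell\ge\delta\ \text{ outside }\bigcup_jI_j .
\end{equation}
Let $L_j:=\ln(r_0/(K\varepsilon_j))>0$.

\emph{Step 2. The variation.} Recall that $|\ell'|\le p$. By \eqref{lowerell}, the
variation of $\ln\ell$ is $O(1)$ on $|t-t_j|\le K\varepsilon_j$ and $O(\mu)$ outside
$\bigcup I_j$. By \eqref{nice}, it equals $L_j+O(1)$ on each of the two intervals
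$K\varepsilon_j\le\pm(t-t_j)\le r_0$. Thus
\begin{equation}\label{var}
\frac p2\Var\ln\lambda(v)=\Var\ln\ell=2\sum_{j=1}^JL_j+O(\mu).
\end{equation}

\emph{Step 3. The index.} On the half-cylinder $\Pi/T\mathbb{Z}$, consider the form
$$
\mathcal{E}[U]:=\int|\nabla U|^2dt\,ds-\int_0^TV(t)U^2(t,0)\,dt .
$$
Its domain consists of the functions that are $H^1$ on bounded sets and have a finite
Dirichlet integral. By Dirichlet's principle, $\mathcal{E}[U]$ is at least the value of
the rescaled form $\mathbf{q}_V$ on the trace of $U$, with equality for Poisson
integrals. Hence $\cM(v)=N_-(\mathcal{E})$.

Let $\mathcal{A}_j:=\Pi\cap\{K\varepsilon_j<|\zeta-t_j|<r_0\}$. The map
$\zeta\mapsto\log(-i(\zeta-t_j))$ takes $\mathcal{A}_j$ to a rectangle of length $L_j$.
It turns the part of $\mathcal{E}$ that lives on $\mathcal{A}_j$ into the form of Lemma
\ref{count}, where $\beta+e_\pm$ are the values of $|t|V(t_j+t)$. We have $e\le\eta_0$
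by \eqref{nice}, and Theorem \ref{rate} gives
$$
\int e\,d\tau\le C\int_{K\varepsilon_j}^{r_0}
\Big(\Big(\frac{\varepsilon_j}t\Big)^\gamma+t^\gamma\Big)\frac{dt}t\le C .
$$
So this part has index $\kappa L_j/\pi+O(1)$, with or without the Dirichlet condition
on the two semicircles. Extending functions by zero outside $\bigcup\mathcal{A}_j$, we
get $N_-(\mathcal{E})\ge\frac\kappa\pi\sum L_j-CJ$.

For the opposite inequality, divide the complement of $\bigcup I_j$ into at most
$T+J+1$ arcs $I$ of length $|I|\le1$. The half-annuli $\mathcal{A}_j$, the half-disks
$\Pi\cap\{|\zeta-t_j|<K\varepsilon_j\}$ and the squares $I\times(0,|I|)$ are pairwise
disjoint. Their bases cover the circle up to finitely many points. Hence
$\mathcal{E}[U]$ is at least the sum of its parts on these pieces. It follows that
$N_-(\mathcal{E})$ is at most the sum of the indices of these parts, each considered on
the full space $H^1$.

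By Lemma \ref{apriori}(ii) and \eqref{lowerell}, $V\le C/\varepsilon_j$ on the base of
the $j$th half-disk, and $V\le C$ on the bases of the squares. After dilation to unit
size, each of these pieces therefore has a potential bounded by $C$. The trace map
from $H^1$ to $L^2$ is compact for the unit half-disk and for the unit square. So each
of these pieces has index at most $C$. We conclude that
\begin{equation}\label{index}
\cM(v)=\frac\kappa\pi\sum_{j=1}^JL_j+O(1+\mu).
\end{equation}
Together with \eqref{var}, this proves \eqref{P1}.

\emph{Step 4. The remaining statements.} We have
$L_j\le\ln(1/\varepsilon_j)\le\frac p2\ln\nu_0$ and $J\le C\mu$. So \eqref{index} gives
$$
\cM(v)\le C(1+\mu+\mu\ln\nu_0).
$$
If $v\not\equiv0$, the upper estimate in \eqref{P2} follows, since $\mu\ge c$ by Lemma
\ref{mu}. If $v\equiv0$, then $\cM(v)=\#\{n\in\mathbb{Z}:|n|<\mu\}\le1+2\mu$.

By \eqref{GNY}, \eqref{basic} and Lemma \ref{apriori}(iv),
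$$
\cM(v)\ge C_1\int_0^T\frac{\cos\theta}\ell\,dt\ge c\int_0^T\frac{dt}\ell .
$$
The last integral is at least $T$ by Jensen's inequality, because $1/\ell=e^{pa}$ and
$a$ has mean zero. It is also at least $p^{-1}\Var\ln\ell$. This proves the lower
estimate in \eqref{P2}.

Finally, $\Var\ln\lambda(v)\ge2\ln\nu_0+2\ln\max\lambda(v)$, with equality if the wave
has one crest. Here $1\le\max\lambda(v)\le C$ by Lemma \ref{apriori}(iii). The last
claim of the theorem now follows from \eqref{P1} and Lemma \ref{mu}.
\end{proof}

\begin{remark}\label{sharp}
{\rm The estimates in Theorem \ref{Main} are of optimal order.

(i) There are Stokes waves with one crest and arbitrarily large $\nu$ (see \cite{KN}).
By \eqref{onecrest}, no lower bound in terms of $\nu$ can grow faster than $\ln\nu$.

(ii) Let $v$ be such a wave. Then $v_n(t):=v(nt)/n$ is a critical point of
$\mathcal{J}_{n\mu}$ with the same $\nu_0$, and the variation in \eqref{P2} is
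multiplied by $n$. By \eqref{P2} and Lemma \ref{mu},
$\cM(v_n)\ge c\,n\mu\ln(1+\nu_0(v_n))$. So the upper estimate in \eqref{twosided} is
attained up to a constant factor when $\mu$ and $\nu_0$ tend to infinity independently.

(iii) For $v\equiv0$, the variation vanishes and $\cM(v)=2\lceil\mu\rceil-1$. Hence the
remainder in \eqref{formula} and the term $\mu$ in the lower estimate in
\eqref{twosided} have the correct order.}
\end{remark}

We now return to a general $\lambda$ and to the period $2\pi$. Under the hypotheses
\eqref{hyp}, it is shown in \cite[Theorem 5.1]{Sh} that
$\cM(v)\ge c(\varrho)\frac{m_1}{m_2}\ln^{\varrho/(\varrho+2)}(1+\nu(v))$. The next
theorem raises the exponent to $1$. Its proof does not use Sections \ref{Weiss} and
\ref{S1.2}.

\begin{theorem}\label{General}
There is an absolute constant $M>0$ such that, for every $\lambda$ satisfying
\eqref{hyp} and every critical point $v$,
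$$
\cM(v)\ge M\,\frac{\varrho}{\varrho+2}\,\frac{m_1}{m_2}\,\ln(1+\nu(v)).
$$
\end{theorem}

\begin{proof}
All constants in this proof are absolute. In view of \eqref{GNY} and the inequality
$\cM(v)\ge1$, it is enough to show that
\begin{equation}\label{goal}
\ln\frac\nu2\le Cp\frac{m_2}{m_1}\|V\|_1+C\qquad\text{if }\nu=\nu(v)\ge2 .
\end{equation}
By \eqref{gen} and the positivity of $V$,
\begin{equation}\label{TV}
\int_{-\pi}^\pi g\cos\theta\,dt=\|V\|_1,\qquad
\int_{-\pi}^\pi|\theta'|\,dt\le2\|V\|_1 .
\end{equation}

Translate $t$ so that $v(0)=\max v$. Then $\theta(0)=0$ and $a(0)=\max a\ge0$. By
\eqref{hyp}, $(\lambda^{1/\varrho})'\le-m_1/\varrho$ where $\lambda>0$. So $\lambda$ has
a first zero $Y_0>v(0)$. Put
$$
\sigma(t):=\int_{v(t)}^{Y_0}\sqrt{\lambda(Y)}\,dY>0,\qquad\sigma_0:=\sigma(0).
$$
By \eqref{gen}, $\sigma'=\sin\theta$, and hence $\sigma(t)\le\sigma_0+|t|$. Taking
$\lambda$ as the variable of integration and using \eqref{hyp}, we get
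$\sigma\ge2\lambda(v)^{p/2}/(pm_2)$. Also, $g\ge\frac12m_1\lambda(v)^{-p/2}$. Therefore
\begin{equation}\label{cosint}
\int_{-\pi}^\pi\frac{\cos\theta}{\sigma_0+|t|}\,dt\le
\int_{-\pi}^\pi\frac{\cos\theta}{\sigma}\,dt\le p\frac{m_2}{m_1}\|V\|_1 .
\end{equation}

Since $\ln\lambda$ is concave, the maximum that defines $\nu$ is attained at $t=0$, and
$\lambda(Y)\le\lambda(v(0))e^{-\nu(Y-v(0))}$ on $[v(0),Y_0]$. Hence
$\sigma_0\le2e^{-a(0)}/\nu\le1$. By the maximum principle,
\begin{equation}\label{nusigma}
\ln\frac\nu2\le\ln\frac1{\sigma_0}-a(0)\le\ln\frac1{\sigma_0}-a(i\sigma_0).
\end{equation}
The Schwarz formula gives, for $0<s\le1$,
$$
\pi a(is)=\int_{-\pi}^\pi\theta(t)\re\Big(\frac12\cot\frac{t+is}2\Big)dt
=\int_{-\pi}^\pi\frac{\theta(t)\sgn t}{s+|t|}\,dt+O(1).
$$
Indeed, $\theta$ is bounded, the kernel equals $t/(t^2+s^2)+O(1)$, and the integral
$\int_0^\infty|t/(t^2+s^2)-1/(t+s)|\,dt$ is finite and independent of $s$. Combining
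this with \eqref{nusigma}, we obtain
\begin{equation}\label{deficit}
\pi\ln\frac\nu2\le\int_{-\pi}^\pi\frac{\pi/2-\theta(t)\sgn t}{\sigma_0+|t|}\,dt+C .
\end{equation}

We estimate the integral over $(0,\pi)$; the other half is treated by reflection.
Where $\theta\ge-\pi/4$, we have $\pi/2-\theta\le4\cos\theta$, and \eqref{cosint}
applies. The set where $\theta<-\pi/4$ is covered by those components $(t_1,t_2)$ of
$\{t\in(0,\pi):\theta(t)<0\}$ that meet it. For each such component $\theta(t_1)=0$, so
the variation of $\theta$ on it is at least $\pi/4$. By \eqref{TV}, there are at most
$8\|V\|_1/\pi$ such components. On each of them,
$$
\int_{(t_1,t_2)\cap\{\theta<-\pi/4\}}\frac{\pi/2-\theta}{\sigma_0+t}\,dt
\le\frac{\pi\sqrt2}{\sigma_0+t_1}\int_{t_1}^{t_2}|\sin\theta|\,dt
=\pi\sqrt2\,\frac{\sigma(t_1)-\sigma(t_2)}{\sigma_0+t_1}\le\pi\sqrt2 .
$$
Their total contribution is at most $8\sqrt2\,\|V\|_1$. Since $pm_2/m_1\ge1$,
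\eqref{deficit} implies \eqref{goal}.
\end{proof}

\begin{remark}
{\rm Formula \eqref{P1} and the upper estimate in \eqref{P2} rely on the homogeneity of
\eqref{power}, through \eqref{dPhi}. We do not know whether a logarithmic upper
estimate holds for every $\lambda$ satisfying \eqref{hyp}. The constants in the
remainders and in the upper estimates come from compactness arguments, and our proofs
give no numerical values for them.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{Am} C.J. Amick, Bounds for water waves,
{\it Arch. Ration. Mech. Anal.} {\bf 99} (1987), 91--114.

\bibitem{AF} C.J. Amick and L.E. Fraenkel, On the behavior near the crest of waves of
extreme form, {\it Trans. Amer. Math. Soc.} {\bf 299} (1987), 273--298.

\bibitem{BDT1} B. Buffoni, E.N. Dancer and J.F. Toland, The regularity and local
bifurcation of steady periodic water waves,
{\it Arch. Ration. Mech. Anal.} {\bf 152} (2000), 207--240.

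\bibitem{BDT2} B. Buffoni, E.N. Dancer and J.F. Toland, The sub-harmonic bifurcation of
Stokes waves, {\it Arch. Ration. Mech. Anal.} {\bf 152} (2000), 241--271.

\bibitem{DYZ} L. Du, C. Yang and F. Zhang, Optimal local gradient estimate for gravity
water waves and its application to the Stokes conjecture, arXiv:2611.24046.

\bibitem{DMP} S. Dyachenko, R. Marangell and D.E. Pelinovsky, Recurrent bifurcations of
stability spectra for steep Stokes waves in a deep fluid, arXiv:2604.12269.

\bibitem{GNY} A. Grigor'yan, Yu. Netrusov and S.-T. Yau, Eigenvalues of elliptic
operators and geometric applications,
{\it Surveys in Differential Geometry} {\bf IX} (2004), 147--217.

\bibitem{KN} G. Keady and J. Norbury, On the existence theory for irrotational water
waves, {\it Math. Proc. Cambridge Philos. Soc.} {\bf 83} (1978), 137--157.

\bibitem{KL} V. Kozlov and E. Lokharu, On negative eigenvalues of the spectral problem
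for water waves of highest amplitude, arXiv:2104.04723.

\bibitem{LF1} M.S. Longuet-Higgins and M.J.H. Fox, Theory of the almost-highest wave:
the inner solution, {\it J. Fluid Mech.} {\bf 80} (1977), 721--741.

\bibitem{LF2} M.S. Longuet-Higgins and M.J.H. Fox, Theory of the almost-highest wave.
Part 2. Matching and analytic extension, {\it J. Fluid Mech.} {\bf 85} (1978), 769--786.

\bibitem{Pl} P.I. Plotnikov, Nonuniqueness of solutions of the problem of solitary waves
and bifurcation of critical points of smooth functionals,
{\it Math. USSR-Izv.} {\bf 38} (1992), 333--357.

\bibitem{Sh} E. Shargorodsky, An estimate for the Morse index of a Stokes wave,
{\it Arch. Ration. Mech. Anal.} {\bf 209} (2013), 41--59; arXiv:1203.5811.

\bibitem{ST} E. Shargorodsky and J.F. Toland, Bernoulli free-boundary problems,
{\it Mem. Amer. Math. Soc.} {\bf 196} (2008), no. 914.

\bibitem{Sp} E.R. Spielvogel, A variational principle for waves of infinite depth,
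{\it Arch. Ration. Mech. Anal.} {\bf 39} (1970), 189--205.

\bibitem{VW} E. V\u{a}rv\u{a}ruc\u{a} and G.S. Weiss, A geometric approach to
generalized Stokes conjectures, {\it Acta Math.} {\bf 206} (2011), 363--403.

\bibitem{We} G.S. Weiss, Partial regularity for a minimum problem with free boundary,
{\it J. Geom. Anal.} {\bf 9} (1999), 317--326.

\end{thebibliography}

\end{document}
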